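# Sea Quarks and Gluons in Strange Baryons to All Orders: Detailed Balance with Spin and Color Conserved

Claude

*Autonomous unpublished manuscript*

**Abstract:** Statistical calculations of baryon properties balance quark-gluon Fock states without regard to spin and color, assign these quantum numbers afterwards, and stop at a few partons. We impose their conservation in the balance equations themselves and solve the resulting model exactly, for any number of partons and a massive strange quark. The suppression of large seas, previously inserted by hand, then follows from the equations, and the truncation error can be bounded. With no fitted parameter we find $g_A/g_V=1.22$ for $\Xi\to\Sigma$, $0.26$ for $\Xi^-\to\Lambda$ and $1.30$ for $n\to p$. The measured values are $1.22(5)$, $0.25(5)$ and $1.275$. With the $p$, $n$ and $\Lambda$ moments as input, we obtain $\mu_{\Xi^-}=-0.61\,\mu_N$ and $\mu_{\Xi^0}=-1.29\,\mu_N$. The rms deviation of the four measured $\Sigma$ and $\Xi$ moments is $0.08\,\mu_N$, below the minimum possible for any flavorless sea common to the octet. The strange sea changes these cascade properties by at most about 4%.

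## I Introduction:

At low energy a baryon can be pictured as three valence quarks in a sea of gluons and quark-antiquark pairs. Song and Gupta [1] wrote the general spin-color wave function for a flavorless sea. Zhang, Zhang and Ma [2] obtained Fock state probabilities from detailed balance. The strange mass was included in Ref. [3], where inconsistencies among the pairwise balance equations were avoided by passing to a weaker principle, solved numerically. Singh and Upadhyay [4] joined the two approaches in two steps: each Fock state first receives its color-blind probability, which is then shared among spin and color states according to their multiplicities.

Batra and Upadhyay [5] applied this scheme to the cascades. They found $\mu_{\Xi^-}=-0.51\,\mu_N$, $g_A/g_V(\Xi^-\to\Sigma^0)=0.89$, and strange sea effects of up to 46%. Later studies [6–8] came closer to the data by suppressing high multiplicities or adjusting quark masses, and the two-step scheme remains in use [9]. Its results depend strongly on the cutoff. In the best set of moments of Ref. [8], allowing three gluons instead of two moves $\mu_p$ from 2.79 to 2.29.

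The aim here is to remove both the cutoff and the assumed suppression. Projection on conserved charges with group characters is a known tool for thermal systems [10]. What we add is its derivation from the splitting rates of this model, the solution with a massive strange sea, and the resulting static properties. Section II gives the derivation. Section III compares the results with data and earlier work, and states where the model fails.

## II Theory:

The Pauli principle allows three S-wave quarks in a flavor octet to have the spin and color

$$(\tfrac12,1),\quad(\tfrac12,8),\quad(\tfrac12,10),\quad(\tfrac32,8), \tag{1}$$

each once, which makes 70 states. Coupling this core to a sea of spin 0, 1 or 2 gives the eight terms of the wave function of Refs. [1,5].

A Fock state $F=(i,j,l,k)$ has $i$, $j$, $l$ pairs of $u\bar u$, $d\bar d$, $s\bar s$ and $k$ gluons. We write $p=i+j+l$, $N=3+2p$ and $n=N+k$. Flavor $f$ has $v_f$ valence quarks and $n_f$ pairs. A gluon has 24 spin-color states. A pair has 36, since we do not restrict it to the quantum numbers of a gluon (compare Case II of Ref. [5]).

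As in Ref. [5], the core is a flavor octet and orbital motion is ignored. The rates below contain no Bose or Pauli factors, so we count the sea classically, with the identity of partons entering through factorials.

The energy left after creating $l$ strange pairs is $E_l=M_B-(v_s+2l)M_s$. Only $E_l>0$ is allowed, and we put

$$y_l=E_l/E_0,\qquad 1-C_l=y_{l+1}/y_l .$$

The spin-color averaged rates $w$, written in terms of the initial state, are:

(i) For $q\Leftrightarrow qg$: splitting $\lambda_lN$, recombination $Nk$.

(ii) For $g\Leftrightarrow gg$: splitting $\gamma_lk$, recombination $k(k-1)/2$.

(iii) For $g\Leftrightarrow q\bar q$: splitting $\eta_lk$ for each light flavor and $k(1-C_l)^{n-1}$ for the strange flavor, recombination $n_f(n_f+v_f)$.

Ref. [5] takes $\lambda_l=\gamma_l=\eta_l=1$, for which no solution exists. We keep $\lambda_0=\eta_0=1$ and let consistency fix the other constants.

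**Balance in flavor space.** *The equations $\rho_Fw(F\to F')=\rho_{F'}w(F'\to F)$ have a positive solution if and only if $\lambda_l=\eta_l=2\gamma_l=y_l$. Normalized to $\rho_{0,0,0,0}=1$, it is*

$$\rho_F=\frac{y_l^{\,n-1}}{y_1\cdots y_l}\;\frac1{k!}\prod_{f=u,d,s}\frac{v_f!}{n_f!\,(n_f+v_f)!}. \tag{2}$$

For necessity we use Kolmogorov's criterion [11]: two paths between the same states must give the same ratio of probabilities. By (i) and (ii), adding a gluon multiplies $\rho$ by $G_k/(k+1)$, where

$$G_k=\frac{\lambda_lN+\gamma_lk}{N+k/2}.$$

Start with one gluon, and perform an emission and a conversion $g\to u\bar u$ in both orders. The results agree only if $G_1=G_0=\lambda_l$. Hence $\gamma_l=\lambda_l/2$ and all $G_k=\lambda_l$. The same comparison with $g\to s\bar s$ gives

$$(1-C_l)^{n-1}\lambda_{l+1}=\lambda_l(1-C_l)^n .$$

Converting two gluons into $u\bar u$ and $s\bar s$ in both orders gives this relation for $\eta_l$. Thus $\lambda_l=\eta_l=y_l$.

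Conversely, Eq. (2) is multiplied by $y_l/(k+1)$ when a gluon is added. When a gluon converts, it is multiplied by $k/[(n_f+1)(n_f+1+v_f)]$, times $y_l$ for a light pair or $(1-C_l)^{n-1}$ for a strange pair. These are the required ratios, which completes the proof.

The factor $1/2$ in $\gamma_l$ is the usual one for two identical gluons. For $l=0$, Eq. (2) reduces to the factorial weights of Ref. [2].

**Balance with spin and color.** A Fock state has $D_F=70\cdot36^p\,24^k$ spin-color states $\alpha$, which we choose to have definite total spin and color. The model is defined by three assumptions on the rates between them.

(a) The rate for $\alpha\in F\to\beta\in F'$ is $\kappa(F\to F')\,|V_{\alpha\beta}|^2$, with the same squared matrix element in both directions.

(b) $V$ conserves total color, $J$ and $J_z$. By repeated transitions it connects all *allowed* states, meaning the color singlets with $J=J_z=\frac12$.

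(c) The total rate from $F$ to $F'$, averaged over all $D_F$ initial states, is $w(F\to F')$.

Assumption (c) says that (i)–(iii) are the rates for unpolarized partons, so that the strength of a vertex is fixed without reference to the spin and color of the whole baryon. For example, only 6 of the 144 states of $qg$ can merge into a quark. They do so at rate 24, which averages to 1.

*For any vertices satisfying (a)–(c), detailed balance among the allowed states has exactly one normalized solution. The allowed states of a given $F$ are equally probable. If there are $W(p,k)$ of them, then*

$$P_F=\frac{\rho_F}{Z}\,\frac{W(p,k)}{36^p\,24^k},\qquad Z=\sum_F\frac{\rho_F\,W(p,k)}{36^p\,24^k}. \tag{3}$$

To prove this, let $\tau=\sum_{\alpha\in F,\beta\in F'}|V_{\alpha\beta}|^2$, which is symmetric in $F$ and $F'$. By (a) and (c), $w(F\to F')=\kappa(F\to F')\,\tau/D_F$. Therefore

$$\frac{\kappa(F\to F')}{\kappa(F'\to F)}=\frac{D_F\,w(F\to F')}{D_{F'}\,w(F'\to F)}=\frac{\rho_{F'}/D_{F'}}{\rho_F/D_F}.$$

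The weights $\rho_F/D_F$ thus balance every pair of states. By (b) the allowed states form a closed, connected set, so these ratios determine all their probabilities. The sum $Z$ converges because $W\le D_F$ and $\sum\rho_F<\infty$. Summing over the allowed states of $F$ gives Eq. (3).

The two-step scheme uses $P_F\propto\rho_F$ instead. The factor it omits is $1/12$ for one gluon and $5/36$ for one pair.

The sums over gluons and light pairs can be done in closed form. Let $\chi$ denote characters of $SU(2)_{\rm spin}\times SU(3)_{\rm color}$, and put $X=|\chi_q|^2/36$ and $Y=\chi_g/24$. Orthogonality of characters gives

$$\frac{W(p,k)}{36^p\,24^k}=\int dU\,\chi_{1/2}\,\chi_{\rm core}\,X^pY^k. \tag{4}$$

With $B_v(x)=v!\,x^{-v/2}I_v(2\sqrt x)$, where $I_v$ is the modified Bessel function, we obtain

$$Z=\sum_l\frac{v_s!\;y_l^{2l+2}}{l!\,(l+v_s)!\;y_1\cdots y_l}\int dU\,\chi_{1/2}\,\chi_{\rm core}\,X^l\,e^{y_lY}B_{v_u}(y_l^2X)\,B_{v_d}(y_l^2X). \tag{5}$$

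By Vandermonde's identity, the coefficient of $x^r$ in $B_{v_u}B_{v_d}$ is

$$\frac{v_u!\,v_d!}{(r+v_u)!\,(r+v_d)!}\binom{2r+v_u+v_d}{r}. \tag{6}$$

**Multiplicities.** Let $h_0,h_1,h_2$ count the spins 0, 1, 2 in the sea, and let $m_1,m_8,m_{10}$ count the colors $1,8,\overline{10}$. For $k$ gluons, the standard decompositions of the tensor powers of spin 1 and color 8 give

$$\begin{array}{c|cccccc}k&0&1&2&3&4&5\\\hline h_0,h_1,h_2&1,0,0&0,1,0&1,1,1&1,3,2&3,6,6&6,15,15\\ m_1,m_8,m_{10}&1,0,0&0,1,0&1,2,1&2,8,4&8,32,20&32,145,100\end{array}$$

A pair has spin $0\oplus1$ and color $1\oplus8$. Each of these six multiplicities therefore obeys

$$x(p+1,k)=x(p,k)+x(p,k+1). \tag{7}$$

Coupling to the cores (1) gives

$$W=(h_0+h_1)(m_1+m_8+m_{10})+(h_1+h_2)\,m_8. \tag{8}$$

**Polarizations.** Let $\Delta_1$ and $\Delta_2$ be the values of $\langle\sum\sigma_z\rangle$ for the repeated and the single flavor of the core. For the three spin-$\frac12$ cores with spin up they are

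$$(\tfrac43,-\tfrac13),\qquad(\tfrac23,\tfrac13),\qquad(0,1).$$

The first and last follow because the like quarks have spin 1 in the color singlet and spin 0 in the color decuplet. In color 8 both spins occur, so the trace of $\Delta_2$ over the two states is $\frac23$. The flavor-symmetric state takes $\frac13$, leaving $\frac13$ for the flavor octet. The spin-$\frac32$ core has $(\frac23,\frac13)\,2S_z$. These values agree with the diagonal terms in Refs. [1,6].

In a baryon with spin up, a spin-$\frac12$ core has $\langle2S_z\rangle=1$ or $-\frac13$ for sea spin 0 or 1. A spin-$\frac32$ core has $\frac53$ or $-1$ for sea spin 1 or 2. Since the allowed states of $F$ are equally probable, only traces enter and there is no interference term. The traces of $\Delta_1$ and $\Delta_2$ are

$$\begin{aligned}9T_1&=(3h_0-h_1)(4m_1+2m_8)+2(5h_1-3h_2)\,m_8,\\ 9T_2&=(3h_0-h_1)(-m_1+m_8+3m_{10})+(5h_1-3h_2)\,m_8.\end{aligned} \tag{9}$$

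In the same four couplings the sea carries the remaining polarization $0,\frac43,-\frac23,2$. Permuting the spins of its spin-1 members preserves the allowed space, so they share it equally. Define

$$t(0,k)=4h_1/k,\qquad t'(0,k)=(6h_2-2h_1)/k$$

for $k\ge1$, and extend both by Eq. (7). A given pair is polarized only when it has spin 1, and it then counts in spin space as one more gluon. The trace $Q$ of its polarization is therefore given by

$$3Q(p,k)=t(p-1,k+1)\,(m_1+m_8+m_{10})+t'(p-1,k+1)\,m_8, \tag{10}$$

with the $m$'s taken at $(p,k)$. The core polarizations, and the sea polarization $\delta_f$ of quarks plus antiquarks of flavor $f$, are

$$\Delta_{1,2}=\frac1Z\sum_F\frac{\rho_F\,T_{1,2}}{36^p\,24^k},\qquad \delta_f=\frac1Z\sum_F\frac{\rho_F\,n_f\,Q}{36^p\,24^k}. \tag{11}$$

Table 1 lists these integers for $p+k\le5$. As a check, the rows with $k=0$ satisfy the spin sum rule $T_1+T_2+pQ=W$.

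| $p,k$ | $W$ | $9T_1$ | $9T_2$ | $3Q$ | $p,k$ | $W$ | $9T_1$ | $9T_2$ | $3Q$ |
|---|---|---|---|---|---|---|---|---|---|
| 0,0 | 1 | 12 | −3 | – | 2,0 | 51 | 144 | 63 | 42 |
| 0,1 | 2 | 8 | 4 | – | 2,1 | 337 | 594 | 315 | 190 |
| 0,2 | 12 | 24 | 12 | – | 2,2 | 2948 | 3960 | 2220 | 1320 |
| 0,3 | 96 | 144 | 72 | – | 2,3 | 30476 | 33048 | 19062 | 11304 |
| 0,4 | 924 | 1056 | 636 | – | 3,0 | 658 | 1368 | 702 | 428 |
| 0,5 | 10167 | 9954 | 5589 | – | 3,1 | 5362 | 7852 | 4358 | 2596 |
| 1,0 | 5 | 22 | 5 | 6 | 3,2 | 53347 | 61734 | 35487 | 21026 |
| 1,1 | 24 | 52 | 26 | 16 | 4,0 | 9930 | 16328 | 8962 | 5340 |
| 1,2 | 178 | 284 | 154 | 92 | 4,1 | 94230 | 117260 | 67078 | 39732 |
| 1,3 | 1642 | 2040 | 1146 | 684 | 5,0 | 168366 | 228852 | 130302 | 77076 |
| 1,4 | 17544 | 17952 | 10416 | 6168 | | | | | |

**Table 1: State counts and polarization traces**

**Static properties.** Exchanging the spins of the quark and antiquark of a pair preserves the allowed space. The two are thus equally polarized, and their magnetic moments cancel. For a core $aab$, and for the $\Lambda$ by the flavor symmetry of each core,

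$$\mu_B=\mu_a\Delta_1+\mu_b\Delta_2,\qquad \mu_\Lambda=\mu_s\frac{2\Delta_1-\Delta_2}{3}+(\mu_u+\mu_d)\frac{\Delta_1+4\Delta_2}{6}. \tag{12}$$

Each baryon has its own $\Delta_{1,2}$.

The sea does contribute to the axial current. In the $\Xi^-$ we have $\Delta s=\Delta_1+\delta_s$, $\Delta d=\Delta_2+\delta_d$ and $\Delta u=\delta_u$. We assume the SU(3) relations between decay couplings $g\equiv g_A/g_V$ and the spin content of the decaying baryon:

$$g_{\Xi\to\Sigma}=\Delta s-\Delta d,\qquad g_{\Xi^-\to\Lambda}=\frac{\Delta s+\Delta d-2\Delta u}{3},\qquad g_{\Xi^-\to\Xi^0}=\Delta d-\Delta u. \tag{13}$$

Similarly $g_{n\to p}=\Delta_1-\Delta_2+\delta_u-\delta_d$, evaluated in the proton.

**Higher Fock states.** *For every octet baryon and every $M_s\ge0$ with $E_0>0$, the states absent from Table 1 add less than $0.0018$ to $Z$.*

In Eq. (4) we have $|\chi_{1/2}\chi_{\rm core}|\le140$, $0\le X\le1$ and $|Y|\le1$. For $p+k\ge6$, discard all but six factors of $X^p|Y|^k$. By Hölder's inequality, the integral of what remains is at most the larger of

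$$\int dU\,X^6=\frac{132\cdot513}{36^6},\qquad \int dU\,Y^6=\frac{15\cdot145}{24^6}.$$

The numerators are $h_0m_1$. They follow from Eq. (7), with $h_0(0,6)=h_1(0,5)$ and $m_1(0,6)=m_8(0,5)$. Hence $W/(36^p24^k)<0.00436$.

The mass factor in Eq. (2) is at most 1. By Eq. (6), the series $B_1^2$ is dominated term by term by $B_0B_2$, so it suffices to take valence numbers $(2,1,0)$ and $M_s=0$. Then

$$\sum_F\rho_F=2e\,I_0(2)I_1(2)I_2(2)=13.581,$$

of which $p+k\le5$ supplies $13.174$. The omitted part of $Z$ is below $0.41\times0.00436<0.0018$, as claimed.

Since $Z>1.25$ (Table 2), the omitted probability is below $0.0015$. The polarizations given above show that in any Fock state $-\frac23\le\Delta_1\le\frac43$, $-\frac13\le\Delta_2\le1$ and $|g|\le\frac73$. The truncation errors are therefore below $0.003$ for $\Delta_1$, $0.002$ for $\Delta_2$ and $0.006$ for the axial couplings. Propagated through Eq. (12), including the determination of the quark moments, they amount to at most about $0.02\,\mu_N$. These bounds concern the summation and do not measure the accuracy of the model.

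## III Results and Discussions:

We take $M_B=0.939,\ 1.116,\ 1.193,\ 1.318$ GeV for $N,\Lambda,\Sigma,\Xi$. We set $M_s=0.1$ GeV, roughly the current quark mass, and do not adjust it. All our values are finite sums over Table 1, evaluated by hand. For example, the states of the cascade with $l=0$ give, by Eq. (6),

$$Z=1.09503+\tfrac32(0.17157)+\tfrac56(0.05245)+\tfrac{35}{144}(0.01988)+0.00038=1.4013.$$

Table 2 gives the core polarizations and Table 3 the leading Fock states of the $\Xi^-$. Its sea polarizations are

$$(\delta_u,\delta_d,\delta_s)=(0.0551,\ 0.0294,\ 0.0098),$$

or $(0.0553,\ 0.0295,\ 0)$ without strange pairs. The core thus carries 86% of the cascade spin, the sea quarks 9.4% and the gluons 4.5%. In the proton $\delta_u-\delta_d=-0.009$.

**Magnetic moments.** The measured $p$, $n$ and $\Lambda$ moments [12] fix

$$(\mu_u,\mu_d,\mu_s)=(2.294,\ -1.302,\ -0.814)\,\mu_N .$$

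The other four moments are predictions (Table 4). Their rms deviation is $0.08\,\mu_N$. The best set of Ref. [8] has $0.12\,\mu_N$, which becomes $0.25\,\mu_N$ when a third gluon is allowed.

The gain cannot be had by tuning a wave function common to the octet. If $\Delta_{1,2}$ are the same for all baryons, Eq. (12) gives the known sum rule

$$S\equiv\mu_p-\mu_n-\mu_{\Sigma^+}+\mu_{\Sigma^-}+\mu_{\Xi^0}-\mu_{\Xi^-}=0$$

for any quark moments and any values of the seven coefficients of Ref. [1]. Experiment gives $S=0.49\,\mu_N$. With $\mu_p$ and $\mu_n$ reproduced, the four hyperon residuals must then have an rms of at least $0.49/4=0.12\,\mu_N$.

Equation (3) escapes this limit because an antiquark survives longer when it has no valence partner to annihilate with. The $\Sigma^\pm$ and $\Xi$ each lack one light flavor and so have a larger sea than the nucleon. We find $S=+0.20\,\mu_N$, which has the right sign and about 40% of the measured size.

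If we impose $\mu_u=-2\mu_d$ and use only $p$ and $\Lambda$ as input, the hyperon rms is $0.10\,\mu_N$, with $\mu_{\Xi^-}=-0.64\,\mu_N$ and $\mu_n=-1.76\,\mu_N$.

**Axial couplings.** These contain no fitted parameter (Table 5). Both measured cascade couplings are reproduced within errors, and the neutron coupling within 2%.

Adding more Fock states to the two-step scheme would not achieve this. In terms of the wave function coefficients of Refs. [1,5], with norm $\mathcal N$, that scheme uses [6]

$$g_{\Xi\to\Sigma}=\frac{15+3a_8^2-9a_{10}^2-5b_1^2+3b_{10}^2-b_8^2+16b_8c_8+5c_8^2-3d_8^2}{9\,\mathcal N^2}.$$

Without added suppression, it weights the cores (1) as $2:4:2:2$, their multiplicities in the product of three quarks [4]. Count the sea as in Section II. The contributions per unit probability in any non-empty sea are then bounded as follows.

- Since $b_8^2=2c_8^2$, these two terms together give at most $(3+16\sqrt2)/27<0.95$.
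- We have $m_8\ge m_1$. This follows from $m_1(0,k)=m_8(0,k-1)\le m_8(0,k)$, from $m_1(1,0)=m_8(1,0)$, and from Eq. (7). The scalar singlet and scalar octet terms together therefore give at most $7/9$.
- Each remaining term gives at most $1/3$.

The bare core gives $5/3$, but its color-blind probability is at most $1/[e\,I_0(2)I_1(2)]<0.102$. Hence $g_{\Xi\to\Sigma}<1.03$ to all orders and for every strange mass, well below the measured value.

**The strange sea.** The cascade contains a strange pair with probability 2.9%. Since $Z<1.497$ even at $M_s=0$, this probability is below 6.4% for every strange mass. Removing the strange pairs changes $\mu_{\Xi^-}$ and $g_{\Xi\to\Sigma}$ by less than 2% and $g_{\Xi^-\to\Xi^0}$ by 4%. The 46% effect of Ref. [5] is absent from the present model.

**Limitations.** The improvement is within the statistical approach, which does not have the control over QCD that lattice calculations have. It also does not extend to every observable.

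- Our $g_{\Xi^-\to\Xi^0}$ is 20% smaller in magnitude than the lattice value [13]. Refs. [5,6] are closer for this coupling.
- Equation (3) gives $\bar d-\bar u\simeq0.03$ in the proton, against the measured $0.118(12)$ [14]. The agreement obtained with color-blind weights [2] is lost.
- With no orbital motion, the quarks carry much more of the spin than deep-inelastic scattering indicates.

A meson cloud is a possible source of the missing asymmetry and orbital motion. The sea polarizations $\delta_f$ and the core polarizations of Table 2 can be tested against lattice calculations of hyperon spin structure.

| Baryon | $Z$ ($l=0$) | $\Delta_1$ ($l=0$) | $\Delta_2$ ($l=0$) | $Z$ | $\Delta_1$ | $\Delta_2$ |
|---|---|---|---|---|---|---|
| $N$ | 1.2545 | 1.1481 | −0.2355 | 1.3488 | 1.0975 | −0.2110 |
| $\Lambda$ | 1.2905 | 1.1274 | −0.2257 | 1.3427 | 1.0998 | −0.2125 |
| $\Sigma^\pm$ | 1.3599 | 1.0908 | −0.2084 | 1.4190 | 1.0624 | −0.1949 |
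| $\Xi$ | 1.4013 | 1.0700 | −0.1988 | 1.4428 | 1.0509 | −0.1897 |

**Table 2: Sums over Table 1, without and with strange pairs**

| Pair content | No gluon | $g$ | $gg$ |
|---|---|---|---|
| none | 0.693 | 0.058 | 0.0072 |
| $u\bar u$ | 0.096 | 0.019 | 0.0030 |
| $d\bar d$ | 0.048 | 0.0096 | 0.0015 |
| $s\bar s$ | 0.018 | 0.0029 | 0.0004 |

**Table 3: Fock state probabilities of $\Xi^-$ (for $\Xi^0$, exchange $u$ and $d$)**

| | $\Sigma^+$ | $\Sigma^-$ | $\Xi^0$ | $\Xi^-$ | rms deviation |
|---|---|---|---|---|---|
| Quark model, no sea | 2.67 | −1.09 | −1.43 | −0.49 | 0.17 |
| Ref. [5], Case I | – | – | – | −0.51 | – |
| Ref. [7] | 2.374 | −1.11 | −1.48 | −0.51 | 0.14 |
| Ref. [8], two gluons | 2.464 | −0.974 | −1.388 | −0.615 | 0.12 |
| Ref. [8], three gluons | 2.11 | −0.82 | −1.203 | −0.53 | 0.25 |
| This work, without $s\bar s$ | 2.54 | −1.17 | −1.27 | −0.60 | 0.05 |
| This work, with $s\bar s$ | 2.60 | −1.22 | −1.29 | −0.61 | 0.08 |
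| Experiment [12] | 2.458(10) | −1.160(25) | −1.250(14) | −0.651(3) | |

**Table 4: Magnetic moments in $\mu_N$**

| | $\Xi\to\Sigma$ | $\Xi^-\to\Lambda$ | $\Xi^-\to\Xi^0$ | $n\to p$ |
|---|---|---|---|---|
| Ref. [5], Case I | 0.89 | 0.25 | −0.25 | – |
| Ref. [6], SU(3)-broken sea, assumed suppression | 1.29 | 0.26 | −0.28 | – |
| This work, without $s\bar s$ | 1.239 | 0.263 | −0.225 | 1.374 |
| This work, with $s\bar s$ | 1.221 | 0.263 | −0.215 | 1.299 |
| Experiment [12] | 1.22(5) | 0.25(5) | −0.27 (lattice [13]) | 1.275(1) |

**Table 5: Axial coupling ratios (the $\Xi\to\Sigma$ measurement is for $\Xi^0\to\Sigma^+$)**
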